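\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\sP}{P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp lower bounds for catching the maximum of an independent sequence with several choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A gambler observes $n$ independent random variables with arbitrary known distributions, may select $k$ of them as they appear, and wins if one of these is the maximum. For $k=1$ the smallest possible optimal win probability is known to be $(1-1/n)^{n-1}$. We identify the sharp bound for every $n$ and $k$, by proving that the worst case is always a sequence of two-valued random variables described by at most $k$ distinct nonzero probabilities. For two choices and $n\geq 3$ the bound equals
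$$\min_{i+j=n-1,\ i,j\geq1}\left(1+\frac1i\right)^{-i}\left[1+\left(1+\frac{i+1}{2ij}\right)^{-j}\right].$$
We prove the corresponding formula for each $k$ and all large $n$, and show that it can fail for small $n$. As $n\to\infty$ the bound decreases to the limiting value of the classical secretary problem with $k$ choices.
\end{abstract}

\section{Introduction}

The secretary problem asks for the best chance of picking the top one of $n$ randomly ordered applicants when only relative ranks can be seen. Gilbert and Mosteller \cite{GM} studied two ways of helping the decision maker: allowing several choices, and revealing numerical scores drawn from a known distribution. This paper allows both, and lets the distribution change from one applicant to the next. Thus, let $X_1,\dots,X_n$ be independent real random variables with known distributions and with maximum $M_n$, and put
\begin{equation*}
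V_{n,k}(X_1,\dots,X_n):=\sup\,\sP\big(\max\{X_{\tau_1},\dots,X_{\tau_k}\}=M_n\big),
\end{equation*}
the supremum being taken over stopping times $\tau_1\leq\dots\leq\tau_k\leq n$ of the sequence. How small can this value be?

For one choice the answer is known. Allaart and Islas \cite{AI} proved the sharp bound $V_{n,1}\geq(1-1/n)^{n-1}$ for continuous distributions, by a reduction to Bruss' problem of stopping at the last success in independent trials \cite{Bruss1,Bruss2}. Islas \cite{Islas} recently extended the reduction to arbitrary distributions, and pointed out that the inequality itself is contained in earlier work of Hill and Kennedy \cite{HK}. The limiting bound $1/e$ also appears in \cite{EHLM}.

For several choices, the closest results concern the last-success problem only, and their bounds do not depend on $n$. Define
\begin{equation*}
g_0\equiv1,\qquad g_j(t):=\min\left\{1,\int_0^t g_{j-1}(s)\,ds\right\},\qquad t_j:=\min\{t\geq0:g_j(t)=1\}.
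\end{equation*}
Since $g_j\leq g_{j-1}$, with strict inequality for small $t>0$, the $t_j$ increase strictly. One finds $t_1=1$, $t_2=3/2$ and $t_3=47/24$. Let
\begin{equation*}
\gamma_k:=e^{-t_1}+\dots+e^{-t_k}.
\end{equation*}
Following work of Ano, Kakinuma and Miyoshi \cite{AKM} for $k=2$, Matsui and Ano \cite{MA} showed that $k$ choices catch the last success with probability at least $\gamma_k$, provided the probability of no success is below $e^{-t_k}$. They also showed that $\gamma_k$ is the limiting value of the classical secretary problem with $k$ choices.

As in \cite{AI}, we use the term {\em V-sequence} for independent random variables $Y_1,\dots,Y_n$ with $Y_1\equiv1$ and $\sP(Y_i=i)=p_i=1-\sP(Y_i=-i)$ for $i\geq2$. Write $v_k(p_2,\dots,p_n):=V_{n,k}(Y_1,\dots,Y_n)$. This is a continuous piecewise polynomial function, computed by a simple recursion in Section \ref{sec:odds}. Set
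\begin{equation}\label{eq:c}
c_{n,k}:=\min\big\{v_k(\bp):\bp\in[0,1]^{n-1}\big\}.
\end{equation}
The main result says that no other independent sequence is worse for the gambler.

\begin{theorem}\label{thm:main}
For all $n,k\in\NN$ and all independent $X_1,\dots,X_n$,
\begin{equation*}
V_{n,k}(X_1,\dots,X_n)\geq c_{n,k}.
\end{equation*}
Equality is possible for every $n$ and $k$, even with continuous distributions.
\end{theorem}

To evaluate the constant, let $n_1,\dots,n_k$ be positive integers. Starting from $P_0\equiv1$, define numbers $r_j$ and polynomials $P_j$ by
\begin{equation*}
r_j:=\frac{1-P_{j-1}'(0)}{n_j},\qquad P_j(x):=\frac{(1+r_jx)^{n_j}P_{j-1}(x)-1}{x},
\end{equation*}
and put
\begin{equation*}
\beta(n_1,\dots,n_k):=\sum_{j=1}^k\prod_{i=1}^j(1+r_i)^{-n_i}.
\end{equation*}

\begin{theorem}\label{thm:constant}
\begin{enumerate}[(i)]
\item For each $k$, $c_{n,k}$ is nonincreasing in $n$ and tends to $\gamma_k$.
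\item For all $n$ and $k$, the minimum in \eqref{eq:c} is attained at a vector whose nonzero entries take at most $k$ distinct values.
\item If $k\leq2$ and $n>k$, or if $k$ is arbitrary and $n$ is large enough in terms of $k$, then
\begin{equation}\label{eq:formula}
c_{n,k}=\min_{n_1+\dots+n_k=n-1}\beta(n_1,\dots,n_k).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
We have $r_1=1/n_1$ and $r_2=(n_1+1)/(2n_1n_2)$. So \eqref{eq:formula} is $(1-1/n)^{n-1}$ when $k=1$, and is the expression in the abstract when $k=2$. For example, $c_{3,2}=3/4$, $c_{4,2}=44/63$ and $c_{5,2}=27/40$. The best bounds valid for all $n$ are $\gamma_2\approx.5910$, $\gamma_3\approx.7321$, $\gamma_4\approx.8231$, and so on.
\end{remark}

\begin{remark}
Some restriction on $n$ is necessary in (iii), since \eqref{eq:formula} is false for $(n,k)=(9,7)$; see Remark \ref{rem:counter}. For $k\geq3$ our proof does not specify how large $n$ must be. In the remaining cases the sharp bound is given by the minimization in \eqref{eq:c} and (ii), for which we have no closed form.
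\end{remark}

The reduction in \cite{AI} cuts all the observations at one critical level. The difficulty with several choices is that a record may be worth taking with $j$ choices in hand but not with $j-1$. Lowering such a record hurts the gambler in the first case and helps in the second. Our proof therefore chooses the two-valued part of the sequence afresh each time one more variable is replaced. The first-order conditions for this choice, together with a sign-change argument of the kind used in total positivity \cite{Karlin}, show that the replacement need not raise the win probability. Section \ref{sec:odds} treats V-sequences and proves Theorem \ref{thm:constant}. Section \ref{sec:main} contains the reduction.

\section{The odds problem with several choices}\label{sec:odds}

Fix $k$. Throughout, $q=1-p$, $q_s=1-p_s$, and so on.

\begin{definition}
A {\em state} is a sequence $z=(U;D_1,D_2,\dots)$ of nonnegative numbers with sum $1$, only finitely many of them nonzero, such that $D_1\geq D_2\geq\cdots$. We put $W_0=G_0:=0$, $E_0:=U$ and, for $j\geq1$,
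\begin{gather*}
W_j:=D_1+\dots+D_j,\qquad E_j:=\min\{U,D_j\},\\
G_j:=\max\{W_j,U+W_{j-1}\}=W_j+U-E_j.
\end{gather*}
\end{definition}

We write $U(z)$, $W_j(z)$, etc.\ when the state needs to be named. One should think of $U$ as the probability that the current leader is never beaten, and of $W_j$ as the best chance of catching the maximum among the later observations with $j$ choices. Then $G_j$ is the value of meeting a new leader with $j$ choices in hand. When no observations remain, the state is $o:=(1;0,0,\dots)$.

Define $Sz$ by $U(Sz):=0$ and $D_j(Sz):=D_j+E_{j-1}-E_j$. The latter numbers are $U,D_1,D_2,\dots$ in decreasing order, as in the sequential assignment recursion of \cite{DLR}. Hence $Sz$ is a state, and $W_j(Sz)=G_j(z)$. For $0\leq p\leq1$ let
\begin{equation*}
T_pz:=qz+pSz.
\end{equation*}
Direct substitution gives $U(T_pz)=qU$ and, for $j\geq1$,
\begin{align}
D_j(T_pz)&=D_j+p(E_{j-1}-E_j),\qquad W_j(T_pz)=qW_j+pG_j,\label{eq:D}\\
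E_j(T_pz)&=\min\{qE_0,\ qE_j+pE_{j-1}\},\label{eq:E}\\
G_j(T_pz)&=G_j-\min\{pE_{j-1},\ q(U-E_j)\},\label{eq:G}\\
W_j(T_{p'}T_pz)&=W_j+\max\{p(U-E_j),\ (1-qq')(U-E_j)-pp'E_{j-1}\}.\label{eq:two}
\end{align}
In particular, $T_p$ never increases $U$ or $G_j$, and never decreases $D_j$.

For $h\geq1$, a vector $\bp=(p_2,\dots,p_h)$ and a state $z$, consider the following game $\Gamma(\bp,z)$. There are $h$ independent trials, and trial $s$ succeeds with probability $p_s$, where $p_1:=1$. The gambler has $k$ choices, and may spend one to accept a success when it occurs. If $j$ choices are left at the end, the payoff is $W_j(z)$, plus $U(z)$ if the last success was accepted. Put
\begin{equation}\label{eq:zs}
z_s:=T_{p_{s+1}}\cdots T_{p_h}z,\qquad 1\leq s\leq h.
\end{equation}
By \eqref{eq:D} and backward induction, the value after trial $s$ with $j$ choices left is $W_j(z_s)$, plus $U(z_s)$ if the latest success was accepted. So with $j\geq1$ choices, accepting a success at trial $s$ is optimal if and only if $D_j(z_s)\leq U(z_s)$, and rejecting it is optimal if and only if $D_j(z_s)\geq U(z_s)$. The value of the game is $\Psi_\bp(z):=G_k(z_1)$. Let
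\begin{equation*}
\Phi_h(z):=\min\big\{\Psi_\bp(z):\bp\in[0,1]^{h-1}\big\}.
\end{equation*}
Then $\Phi_1=G_k$, and $\Phi_{h+1}\leq\Phi_h$ because $T_0$ is the identity. The maximum of a V-sequence is its last positive term, so $v_k(\bp)=\Psi_\bp(o)$ and $c_{n,k}=\Phi_n(o)$.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[(i)]
\item Let $0\leq b\leq k$. Suppose that $U(z)=U(z')$, that $W_j(z)\leq W_j(z')$ for $b\leq j\leq k$, and that either $b=0$ or $D_b(z)\geq U(z)$. Then $\Psi_\bp(z)\leq\Psi_\bp(z')$ for every $\bp$.
\item Arranging $\bp$ in nonincreasing order does not increase $\Psi_\bp(z)$.
\item Replacing an entry $1-qq'$ of $\bp$ by the two entries $p',p$ does not increase $\Psi_\bp(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $G_b(z)=W_b(z)$, so $G_j(z)\leq G_j(z')$ for $b\leq j\leq k$. By \eqref{eq:D} the hypotheses pass to the pair $T_pz,T_pz'$, and (i) follows by induction. In the maximum in \eqref{eq:two}, the second term is symmetric in $p,p'$, the first is nondecreasing in $p$, and both are at most $(1-qq')(U-E_j)$. Together with (i) for $b=0$, this gives (ii) and (iii).
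\end{proof}

The splitting in (iii), and its use in the next proof, come from Matsui and Ano \cite{MA}.

\begin{proof}[Proof of Theorem \ref{thm:constant}(i)]
Monotonicity has been noted. On the coordinates $(U,D_1,\dots,D_k)$, the map $T_p$ is an Euler step of length $p$ for the Lipschitz system $\dot U=-U$, $\dot D_j=E_{j-1}-E_j$. The solution starting at $o$ is
\begin{equation}\label{eq:ode}
U(t)=e^{-t},\qquad D_j(t)=\begin{cases}e^{-t}g_j(t),&t\leq t_j,\\ e^{-t_j},&t\geq t_j.\end{cases}
\end{equation}
Euler polygons converge to it, uniformly on bounded intervals, as the largest step tends to zero. Hence $G_k$ is nonincreasing along this solution. It equals $\gamma_k$ for $t\geq t_k$. If all $p_i<1$, splitting the entries of $\bp$ indefinitely shows that $v_k(\bp)$ is at least the value of $G_k$ at $t=-\sum\log q_i$. Thus $v_k(\bp)\geq\gamma_k$, and by continuity this holds for all $\bp$. Finally, if $p_i=t_k/(n-1)$ for all $i$, then $v_k(\bp)\to\gamma_k$.
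\end{proof}

For the rest of this section we list the trials from last to first, which is the order in which their maps are applied to $o$. Let $p<1$ have odds $r=p/q$. The following rule is immediate from \eqref{eq:D}.
\begin{quote}
$(*)$ Suppose $U>0$, $D_j\leq U$, and either $j=1$ or $D_{j-1}\geq U$. Then $T_p$ fixes $D_1,\dots,D_{j-1}$, divides $U$ by $1+r$, and multiplies the polynomial $1+(D_jx+D_{j+1}x^2+\cdots)/U$ by $1+rx$.
\end{quote}
Consider $k$ blocks of trials, the $j$th consisting of $n_j\geq1$ trials with odds $r_j\geq0$. With $P_0\equiv1$, define
\begin{equation}\label{eq:block}
y_j:=P_{j-1}'(0)+n_jr_j,\qquad P_j(x):=1-y_j+\frac{(1+r_jx)^{n_j}P_{j-1}(x)-1}{x}.
\end{equation}
Suppose that
\begin{equation}\label{eq:admissible}
1\leq y_j\leq1+r_j,\qquad j=1,\dots,k.
\end{equation}
By induction, $(*)$ then applies throughout block $j$, and at the end of that block $D_j/U=y_j$ and $P_j(x)=1+(D_{j+1}x+D_{j+2}x^2+\cdots)/U$. The value of the V-sequence is therefore
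\begin{equation}\label{eq:value}
v_k=\sum_{j=1}^ky_j\prod_{i=1}^j(1+r_i)^{-n_i}.
\end{equation}
We can always choose the $r_j$ successively so that every $y_j=1$. They are nonnegative because $D_{j+1}\leq D_j$ gives $P_j'(0)\leq1$. So each $\beta(n_1,\dots,n_k)$ is the value of a V-sequence, and ``$\leq$'' holds in \eqref{eq:formula} for all $n>k$.

Since $v_k\equiv1$ when $n\leq k$, the next lemma proves Theorem \ref{thm:constant}(ii).

\begin{lemma}\label{lem:blocks}
Let $n>k$. There are $N\leq n-1$ and $0<\pi_1\leq\dots\leq\pi_N<1$ such that the states $z^0:=o$, $z^i:=T_{\pi_i}z^{i-1}$ satisfy $G_k(z^N)=c_{n,k}$ and $D_k(z^N)=U(z^N)$. Moreover, if $N_0:=0$ and $N_j$ is the first $i$ with $D_j(z^i)\geq U(z^i)$, then $N_k=N$ and $\pi_i$ is constant on each block $N_{j-1}<i\leq N_j$.
\end{lemma}

\begin{proof}
Among the vectors of length at most $n-1$ with value $c_{n,k}$, consider those of least length $N$, and choose one with the largest sum. By Lemma \ref{lem:compare}(ii) we may assume $\pi_1\leq\dots\leq\pi_N$. We have $N\geq1$, since $c_{n,k}\leq\beta(1,\dots,1)=1-2^{-k}$, and $\pi_1>0$ by minimality of $N$.

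For the same reason the last step strictly decreases $G_k$. By \eqref{eq:G}, this forces $D_k<U$ and $E_{k-1}>0$ at $z^{N-1}$. As $p=\pi_N$ maximizes the decrease in \eqref{eq:G}, it satisfies $pE_{k-1}=q(U-E_k)$. Hence $\pi_N<1$, $D_k(z^N)=U(z^N)$ and $N_k=N$.

Suppose that $i$ and $i+1$ lie in one block and $p:=\pi_i<p':=\pi_{i+1}$. Apply \eqref{eq:two} at $z^{i-1}$. For $j\leq k$ we have $N_j\neq i$. If $N_j<i$, the maximum in \eqref{eq:two} is zero whatever $p$ and $p'$ are. If $N_j>i$, its second term is strictly the larger one. Now bring $p$ and $p'$ slightly closer while keeping $qq'$ fixed. This increases both $pp'$ and $p+p'$. By Lemma \ref{lem:compare}(i) we obtain a minimizer with a larger sum, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}(iii)]
Take the minimizer of Lemma \ref{lem:blocks}, with block sizes $n_j$ and odds $r_j$. If no block is empty, then $(*)$ shows that $1\leq y_j<1+r_j$ for all $j$, and $y_k=1$. It suffices to prove that no block is empty and that every $y_j=1$. Indeed, then $c_{n,k}=\beta(n_1,\dots,n_k)$. Increasing $n_k$ until the sizes add up to $n-1$ leaves $n_kr_k$ unchanged, and so cannot increase $\beta$. For $k=1$ there is nothing more to prove.

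\medskip
{\em The case $k=2$.} Write $i,j,r,u$ for $n_1,n_2,r_1,r_2$, and let $x:=(i-1)r$. Then $x<1\leq ir$. At the end of the first block $D_2/U=\binom i2r^2<1$, so $j\geq1$ and
\begin{equation*}
ju=1-\tbinom i2r^2=1-\tfrac12irx.
\end{equation*}
Let $r$ vary subject to $x<1\leq ir$, with $u$ determined by this equation. By \eqref{eq:value} the value is $(1+r)^{-i}\big(ir+(1+u)^{-j}\big)$. Its derivative in $r$ is $i(1+r)^{-i-1}(1+u)^{-j-1}\psi$, where
\begin{equation*}
\psi:=(1-x)H-(u-r),\qquad H:=(1+u)^{j+1}-1-r.
\end{equation*}
We show that there is no interior local minimum, which gives $y_1=ir=1$.

Suppose first that $i\geq2j+2$. Then $u-r$ is a concave function of $r$ which is nonnegative at $x=1$, so $(u-r)/(1-x)$ is nondecreasing in $r$. Since $H$ is strictly decreasing, so is $\psi/(1-x)$. Any critical point is thus a strict local maximum.

Suppose next that $i\leq2j+1$, so that $jr\geq x/2$, and assume $\psi=0$. Bernoulli's inequality gives $H\geq ju(1+u)+u-r$, whence $xH>ju>0$. Therefore $i\geq2$, $H>0$ and $u>r$, and it follows that $H>jr/x\geq1/2$. On the other hand,
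\begin{equation*}
j(1-x)H=ju-jr\leq\left(1-\frac x2\right)-\frac x2=1-x.
\end{equation*}
So $j=1$ and $i\in\{2,3\}$. If $i=2$, then $r\geq1/2$ and $(1-r)H=1-r-r^2\leq(1-r)/2$, contradicting $H>1/2$. If $i=3$, then $r<1/2$ and
\begin{equation*}
\psi=9r^4(1-2r)+\frac{(5r-2)^2(120r+61)+6-10r}{125}>0,
\end{equation*}
again a contradiction.

\medskip
{\em The case of large $n$.} Fix $k\geq2$ and let $n\to\infty$. We first show that the largest probability $p:=\pi_N$ tends to zero. Put $\delta:=U(z^N)=D_k(z^N)$. Then $c_{n,k}+\delta=G_{k+1}(z^N)\geq\gamma_{k+1}$ by part (i), so $\liminf\delta\geq\gamma_{k+1}-\gamma_k>0$. At $z^{N-1}$ we have
\begin{equation*}
q(U-E_k)=pE_{k-1},\qquad E_{k-1}\geq qE_k+pE_{k-1}=\delta.
\end{equation*}
Let $p':=1-\sqrt q\geq p/2$ and $\hat z:=T_{p'}T_{p'}z^{N-1}$. By \eqref{eq:two},
\begin{equation*}
W_k(\hat z)=W_k(z^N)-(p')^2E_{k-1}(z^{N-1})\leq c_{n,k}-p^2\delta/4.
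\end{equation*}
Also $G_k(\hat z)\leq c_{n,k}$ by Lemma \ref{lem:compare}(iii), and $E_{k-1}(\hat z)=U(\hat z)=\delta$. Hence, by \eqref{eq:G},
\begin{equation*}
\gamma_k\leq G_k(T_{1/2}\hat z)=\max\left\{G_k(\hat z)-\frac\delta2,\ \frac{G_k(\hat z)+W_k(\hat z)}2\right\}\leq c_{n,k}-\frac{p^2\delta}8.
\end{equation*}
This proves that $p\to0$. Along the solution \eqref{eq:ode}, $D_j/U$ is less than $1$ before $t_j$ and greater than $1$ afterwards. Convergence of the Euler polygons thus gives $n_jr_j\to t_j-t_{j-1}>0$. In particular $n_j\to\infty$ and $y_j\to1$ for every $j$.

Now regard $y_1,\dots,y_k$ as free variables near $(1,\dots,1)$. Equations \eqref{eq:block} determine the numbers $R_j:=n_jr_j$ as polynomials in the $y_i$ and the $1/n_i$. So the right side of \eqref{eq:value} converges, locally uniformly and with all its derivatives in $y$, to
\begin{equation*}
f:=\sum_{j=1}^ky_je^{-s_j},\qquad s_j:=R_1+\dots+R_j,
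\end{equation*}
where $(1+r_jx)^{n_j}$ is replaced by $e^{R_jx}$ in \eqref{eq:block}. The change of variables from $y$ to $s$ is triangular with $\partial s_j/\partial y_j=1$, and it sends $(1,\dots,1)$ to $(t_1,\dots,t_k)$.

To differentiate $f$, let $w_0\equiv0$ and solve
\begin{equation*}
w_j(0)=0,\qquad \dot w_j(t)=\mathbf 1_{\{t<s_j\}}\big(e^{-t}+w_{j-1}(t)-w_j(t)\big),\qquad j=1,\dots,k.
\end{equation*}
On $(s_{j-1},s_j)$, where $s_0:=0$, the functions $d_i:=e^t(w_i-w_{i-1})$ satisfy $\dot d_j=1$ and $\dot d_i=d_{i-1}$ for $i>j$. This is the multiplication by $e^{R_jx}$ just described. Hence $w_j-w_{j-1}=y_je^{-s_j}$ for $t\geq s_j$, and $f=w_k(s_k)$.

For $t>s_j$ we therefore have $\partial w_j(t)/\partial s_j=e^{-s_j}(1-y_j)$. For $i>j$ and $t\leq s_i$ we have $w_i(t)=\int_0^te^{u-t}(e^{-u}+w_{i-1}(u))\,du$, and $w_i$ is constant afterwards. As $s_i>s_j$, it follows that $\partial f/\partial s_j=\kappa_j(1-y_j)$, with $\kappa_j$ a positive continuous function of $s$. On the line where $y_i=1$ for all $i\neq j$, the chain rule gives $\partial f/\partial y_j=\kappa_j(1-y_j)$. Thus $\partial^2f/\partial y_j^2<0$ at $(1,\dots,1)$.

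Consequently, for large $n$, \eqref{eq:value} is strictly concave in each single $y_j$ near our minimizer. If some $y_j>1$, we could move it in either direction without violating \eqref{eq:admissible}, and one direction would lower the value. So every $y_j=1$.
\end{proof}

\begin{remark}\label{rem:counter}
Formula \eqref{eq:formula} fails for $(n,k)=(9,7)$. Take $k$ blocks of sizes $2,1,\dots,1$, with $r_1=r\in[1/2,1]$ and $y_2=\dots=y_k=1$. Then $P_j(x)=1+\epsilon_jx$ and $r_{j+1}=1-\epsilon_j$, where $\epsilon_1=r^2$ and $\epsilon_{j+1}=\epsilon_j(1-\epsilon_j)$. The probability of losing is the final value of $U+D_{k+1}$, namely
\begin{equation*}
L_k(r)=\frac{1+\epsilon_k}{(1+r)^2\prod_{j<k}(2-\epsilon_j)}.
\end{equation*}
The composition of $8$ into $7$ parts with $a$ ones before its two has $1-\beta=2^{-a}L_{7-a}(1/2)$. Since $2L_{j+1}/L_j=(2+2\epsilon_{j+1})/(2+\epsilon_{j+1})>1$, the right side of \eqref{eq:formula} is $1-L_7(1/2)$. But at $r=1/2$,
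\begin{equation*}
(\log L_7)'=-\frac43+\sum_{j=1}^6\frac{\epsilon_j'}{2-\epsilon_j}+\frac{\epsilon_7'}{1+\epsilon_7},\qquad \epsilon_j'=\prod_{i<j}(1-2\epsilon_i).
\end{equation*}
The seven positive terms exceed $.571$, $.275$, $.169$, $.116$, $.085$, $.065$ and $.091$, whose sum is $1.372>4/3$. Hence $c_{9,7}<1-L_7(1/2)$.
\end{remark}

\section{Proof of the main theorem}\label{sec:main}

Until the final proof, assume that each $X_t$ takes values in $(0,1)$ and has a distribution function $F_t$ that is continuous and strictly increasing on $[0,1]$. For $0<y\leq1$ define states by $Z_n(y):=o$ and
\begin{equation}\label{eq:Z}
Z_{t-1}(y):=F_t(y)Z_t(y)+\int_y^1SZ_t(x)\,dF_t(x),\qquad t=n,\dots,2.
\end{equation}
Suppose that $\max\{X_1,\dots,X_t\}=y$ and that $j$ choices remain after time $t$. Conditioning on the next observation shows inductively that the optimal win probability is $W_j(Z_t(y))$, plus $U(Z_t(y))$ if the current leader has been selected. In particular,
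\begin{equation}\label{eq:V}
V_{n,k}(X_1,\dots,X_n)=\EE\,G_k(Z_1(X_1)).
\end{equation}
Each $Z_t$ is continuous, $Z_t(1)=o$, and $U(Z_t(y))=\prod_{i>t}F_i(y)$ is positive and nondecreasing.

\begin{lemma}\label{lem:decreasing}
The function $y\mapsto D_j(Z_t(y))$ is strictly decreasing if $j\leq n-t$, and is identically zero if $j>n-t$.
\end{lemma}

\begin{proof}
This is clear for $t=n$. Assume it for $t$. If $y<y'$, then by \eqref{eq:Z} the difference $D_j(Z_{t-1}(y))-D_j(Z_{t-1}(y'))$ equals
\begin{equation*}
F_t(y)\big[D_j(Z_t(y))-D_j(Z_t(y'))\big]+\int_y^{y'}\big[D_j(SZ_t(x))-D_j(Z_t(y'))\big]dF_t(x).
\end{equation*}
Both terms are nonnegative, since $D_j(Sz)\geq D_j(z)$. The first is positive if $j\leq n-t$. The second is positive if $j=n-t+1$, for then the integrand is $E_{n-t}(Z_t(x))$, which is positive for $x<1$. For larger $j$, the $D_j$-coordinates in \eqref{eq:Z} all vanish.
\end{proof}

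Next let $E=(E_0,E_1,\dots)$ be any nonincreasing sequence that is eventually zero. Define $T_pE$ to have zeroth term $qE_0$ and remaining terms given by the right side of \eqref{eq:E}. This is a sequence of the same kind, and $E(T_pz)=T_pE(z)$ for every state $z$.

\begin{definition}
For two such sequences, write $\tilde E\succeq E$ if, for all $c\geq1$ and $j\geq1$,
\begin{equation*}
\tilde E_j>cE_j\quad\Longrightarrow\quad\tilde E_{j-1}>cE_{j-1}.
\end{equation*}
\end{definition}

\begin{lemma}\label{lem:sign}
If $\tilde E\succeq E$ and $0<p<1$, then $T_p\tilde E\succeq T_pE$.
\end{lemma}

\begin{proof}
Denote the images by $\tilde E'$ and $E'$. Suppose $\tilde E'_j>cE'_j$ with $c\geq1$, and put $\Delta:=\tilde E-cE$. The set $\{i:\Delta_i>0\}$ is an initial segment. It is not empty, because $T_p$ is monotone and positively homogeneous. Hence $\Delta_0>0$, which settles the case $j=1$.

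Let $j\geq2$. If $E'_j=qE_0$, then $\tilde E'_{j-1}\geq\tilde E'_j>cE'_j=cE'_{j-1}$. Otherwise $E'_j=qE_j+pE_{j-1}$, so $q\Delta_j+p\Delta_{j-1}>0$. Then $\Delta_i>0$ for all $i\leq j-1$, and again $\tilde E'_{j-1}>cE'_{j-1}$.
\end{proof}

The next lemma is the heart of the proof. It says that if the first $t-1$ observations form a V-sequence, the $t$th can be absorbed into it.

\begin{lemma}[Reduction lemma]\label{lem:reduction}
For $2\leq t\leq n$ and $0<m\leq1$,
\begin{equation*}
\Phi_{t-1}(Z_{t-1}(m))\geq\min_{m\leq y\leq1}\Phi_t(Z_t(y)).
\end{equation*}
\end{lemma}

\begin{proof}
Write $z(y):=Z_t(y)$, and abbreviate $U(z(y))$ to $U(y)$, and so on. For a measure $\nu$ on $[m,1]$ of total mass $p\leq1$, put
\begin{equation*}
z[\nu]:=qz(m)+\int Sz(y)\,d\nu(y).
\end{equation*}
By \eqref{eq:Z}, it suffices to prove $\Phi_{t-1}(z[\nu])\geq\min_y\Phi_t(z(y))$ for every $\nu$.

\medskip
{\em Step 1: choosing a worst case.} Let $b$ be the largest $j\in\{1,\dots,k\}$ with $D_j(m)>U(m)$, and choose $\theta\in(m,1)$ with $D_b(\theta)=U(\theta)$. If there is no such $j$, put $b:=0$ and $\theta:=m$. For $j\geq\max\{b,1\}$ and $y\geq\theta$ we have $G_j(y)=1-\sum_{i\geq j}D_i(y)$, which is nondecreasing in $y$. If $b\geq1$, then every $\nu$ carried by $[m,\theta]$ satisfies
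\begin{equation}\label{eq:b}
D_b(z[\nu])\geq qD_b(m)+\int D_b\,d\nu>qU(m)=U(z[\nu]).
\end{equation}
So by Lemma \ref{lem:compare}(i), moving the mass of $(\theta,1]$ to the point $\theta$ does not increase $\Phi_{t-1}(z[\nu])$. We may therefore restrict attention to measures on $[m,\theta]$. The corresponding states $z[\nu]$ form a compact convex set $K$ of finite dimension.

Let $(\bp,\nu)$ minimize $\Psi_\bp(z[\nu])$ over $\bp\in[0,1]^{t-2}$ and these measures, and call the minimum $v$. Suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
v<\Phi_t(z(y))\qquad\text{for all }y\in[m,1].
\end{equation}
Then $\lambda:=1-v>0$. By Lemma \ref{lem:compare}(ii), after deleting zero entries we may take $\bp=(p_2,\dots,p_h)$ with $h\leq t-1$ and $1=p_1\geq p_2\geq\dots\geq p_h>0$. The measure $\nu$ charges $(m,\theta]$, for otherwise $z[\nu]=T_pz(m)$, contrary to \eqref{eq:contra}. So $b\geq1$, the mass $p$ of $\nu$ is positive, and the largest point $x$ of its support exceeds $m$. Define $z_s$ by \eqref{eq:zs}, with $z_h=z[\nu]$.

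\medskip
{\em Step 2: first-order conditions.} The game $\Gamma(\bp,z)$ has finitely many deterministic strategies $\sigma$. The expected payoff $f_\sigma(\bp,z)$ is affine in each of $p_2,\dots,p_h,z$ separately. Since $w^*:=(\bp,z_h)$ minimizes $\max_\sigma f_\sigma$ on $[0,1]^{h-1}\times K$, for each $w$ in this set some strategy optimal at $w^*$ satisfies $\nabla f_\sigma(w^*)\cdot(w-w^*)\geq0$. By the minimax theorem, there is a single mixture of optimal strategies whose payoff $f$ satisfies
\begin{equation*}
\nabla f(w^*)\cdot(w-w^*)\geq0\qquad\text{for all }w\in[0,1]^{h-1}\times K.
\end{equation*}
Let the gambler use this mixture, and let $J_s$ be the number of choices left after trial $s$, with $J_0=k$.

For each $s$, either $p_s=1$ or $\partial f/\partial p_s=0$. In both cases the expected payoff given a success at trial $s$ is $v$. The strategy is optimal and $J_{s-1}$ is independent of trial $s$, so
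\begin{equation}\label{eq:foc1}
\EE\,G_{J_{s-1}}(z_s)=v,\qquad1\leq s\leq h.
\end{equation}
Moreover, the affine function $f(\bp,\cdot)$ attains its minimum $v$ over $K$ at $z[\nu]$, which is an average of the points $z(m)$ and $Sz(y)$ of $K$. Hence
\begin{equation}\label{eq:foc2}
\EE\,G_{J_h}(y)\geq v\quad\text{for }m\leq y\leq\theta,\qquad\EE\,G_{J_h}(x)=v.
\end{equation}

\medskip
{\em Step 3: the number of choices left.} If $J_h\equiv k$, then \eqref{eq:foc2} gives $\Phi_t(z(x))\leq G_k(x)=v$, contrary to \eqref{eq:contra}. So there is a first trial $s_0$ that is accepted with positive probability. Then $D_k(z_s)\leq U(z_s)$ for $s=s_0$, and hence for all $s\geq s_0$. Also $U(z_{s_0})>0$, for otherwise $v=G_k(z_{s_0})=1$. It follows that $p<1$, that $p_s<1$ for $s>s_0$, and, by \eqref{eq:b}, that $b<k$. In particular,
\begin{equation}\label{eq:level}
D_{b+1}(y)\leq U(y)\leq D_b(y),\qquad m\leq y\leq\theta.
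\end{equation}
By \eqref{eq:b} the gambler never accepts with $b$ choices left, so $J_h\geq b$.

Let $C^s_j:=\sP(J_s\leq j)$ for $j\geq0$. For $s_0\leq s\leq h$, let $a=a_s\geq b$ be the least value that $J_{s-1}$ takes with positive probability. If $a<k$, then some trial $u\in[s_0,s)$ is accepted with $a+1$ choices left, so that
\begin{equation*}
D_{a+1}(z_s)\leq D_{a+1}(z_u)\leq U(z_u)<U(z_s).
\end{equation*}
Thus a success at trial $s$ is always accepted when more than $a$ choices remain. Whether or not $a<k$, we obtain $D_{a+1}(z_s)\leq U(z_s)$ and
\begin{equation}\label{eq:C}
C^s_j\leq q_sC^{s-1}_j+p_sC^{s-1}_{j+1}\quad\text{for all }j,\qquad\text{with equality for }j\geq a_s.
\end{equation}

Every state satisfies
\begin{equation}\label{eq:loss}
1-G_j=E_j+\sum_{i>j}D_i\geq\sum_{i\geq j}E_i,
\end{equation}
with equality if $D_{j+1}\leq U$. Writing $\langle C,E\rangle:=\sum_jC_jE_j$, we can therefore restate \eqref{eq:foc1} and \eqref{eq:foc2} as
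\begin{gather}
\langle C^{s-1},E(z_s)\rangle=\lambda,\qquad s_0\leq s\leq h,\label{eq:equal}\\
\langle C^h,E(y)\rangle\leq\lambda=\langle C^h,E(x)\rangle,\qquad m\leq y\leq\theta.\label{eq:top}
\end{gather}
If $C^h_b=0$, then $\langle C^h,E(y)\rangle=\sum_{j>b}C^h_jD_j(y)$. This is positive at $x$, so by Lemma \ref{lem:decreasing} it is strictly larger at $m$, contradicting \eqref{eq:top}. Hence $C_b^h>0$, and some trial is accepted with $b+1$ choices left. Consequently
\begin{equation}\label{eq:reach}
a_h\leq b+1,\qquad D_{b+1}(z_h)\leq U(z_h).
\end{equation}

\medskip
{\em Step 4: replacing $\nu$ by a single trial.} For a function $\phi$ on $[m,\theta]$ write $\bar\phi:=q\phi(m)+\int\phi\,d\nu$. Put
\begin{equation*}
p^*:=\frac{1}{\bar U}\int U\,d\nu\in[p,1),\qquad R:=\frac{U(x)}{\bar U}\geq1.
\end{equation*}
By \eqref{eq:level}, the coordinates of $z_h$ are as in the left column below, where $j\geq b+2$. Define $\zeta$ by the right column, together with $D_i(\zeta):=D_i(x)$ for $i\leq b$:
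\begin{align*}
U(z_h)&=q^*\bar U,&U(\zeta)&:=q^*U(x),\\
D_{b+1}(z_h)&=qD_{b+1}(m)+p^*\bar U,&D_{b+1}(\zeta)&:=qD_{b+1}(x)+p^*U(x),\\
D_j(z_h)&=qD_j(m)+\textstyle\int D_{j-1}\,d\nu,&D_j(\zeta)&:=qD_j(x)+pD_{j-1}(x).
\end{align*}
By Lemma \ref{lem:decreasing},
\begin{equation}\label{eq:ratios}
\begin{gathered}
U(\zeta)=RU(z_h),\qquad D_{b+1}(\zeta)\leq RD_{b+1}(z_h),\\
D_j(\zeta)\leq D_j(z_h)\quad\text{for }j\geq b+2.
\end{gathered}
\end{equation}
With \eqref{eq:level} and \eqref{eq:reach}, this gives $D_{b+1}(\zeta)\leq U(\zeta)\leq D_b(\zeta)$. Since $p^*\geq p$, it follows that $\zeta$ is a state. The states $T_{p^*}z(x)$ and $\zeta$ have the same $U$ and the same $W_j$ for $j\leq b$, while for $j>b$,
\begin{equation*}
W_j(\zeta)-W_j(T_{p^*}z(x))=(p^*-p)D_j(x)\geq0.
\end{equation*}
So Lemma \ref{lem:compare}(i) yields
\begin{equation}\label{eq:goal}
\Phi_t(z(x))\leq G_k\big(T_{p_{s_0+1}}\cdots T_{p_h}\zeta\big).
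\end{equation}
We shall show that the right side is at most $v$.

We begin by proving that
\begin{equation}\label{eq:start}
\langle C^{h-1},E(\zeta)\rangle\geq\lambda.
\end{equation}
Write $C:=C^{h-1}$ and $B:=C^h$; both vanish at indices below $b$. Define $A_j:=0$ for $j<b$, and
\begin{equation*}
A_b:=q^*C_b+p^*C_{b+1},\qquad A_j:=qC_j+pC_{j+1}\quad(j>b).
\end{equation*}
Then $\langle C,E(\zeta)\rangle=\langle A,E(x)\rangle$. In view of \eqref{eq:top}, we need $\langle A-B,E(x)\rangle\geq0$. If $p\geq p_h$, this holds because $A\geq B$ by \eqref{eq:C}.

Suppose $p<p_h$. Then $A_j\leq B_j$ for $j>b$, by \eqref{eq:C} and \eqref{eq:reach}. Lemma \ref{lem:decreasing} gives $\int D_j\,d\nu\leq p\bar D_j$, so by \eqref{eq:top} and \eqref{eq:equal},
\begin{align*}
\langle B,\bar E\rangle\leq\lambda&=\langle C,E(z_h)\rangle\\
&=A_b\bar U+\sum_{j>b}\left(C_j\bar D_j+(C_{j+1}-C_j)\int D_j\,d\nu\right)\leq\langle A,\bar E\rangle.
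\end{align*}
This forces $A_b\geq B_b$. Since $E_b(x)\geq\bar E_b$ and $E_j(x)\leq\bar E_j$ for $j>b$, we conclude that $\langle A-B,E(x)\rangle\geq\langle A-B,\bar E\rangle\geq0$. This proves \eqref{eq:start}.

\medskip
{\em Step 5: passing through the earlier trials.} Fix $\varepsilon>0$. Let $\tilde E^h$ be the sequence $E(\zeta)$ with its terms of index at most $b+1$ multiplied by $1+\varepsilon$, and let $\tilde E^s:=T_{p_{s+1}}\tilde E^{s+1}$ for $s_0\leq s<h$. We claim that
\begin{equation}\label{eq:induction}
\tilde E^s\succeq E(z_s)\quad\text{and}\quad\langle C^{s-1},\tilde E^s\rangle>\lambda,\qquad s_0\leq s\leq h.
\end{equation}
The first assertion holds for $s=h$ by \eqref{eq:ratios}, and then for all $s$ by Lemma \ref{lem:sign}. The second holds for $s=h$ by \eqref{eq:start}, because $C^{h-1}_{b+1}$ and $E_{b+1}(\zeta)$ are positive.

Assume the second assertion for $s+1$, where $s_0\leq s<h$. Now write $a:=a_s$, $C:=C^{s-1}$, $B:=C^s$, $E:=E(z_{s+1})$ and $\tilde E:=\tilde E^{s+1}$. We have $\langle B,\tilde E\rangle>\langle B,E\rangle=\lambda>0$, and $B_j=0$ for $j<a-1$. Hence $E_{a-1}>0$, and $\tilde E_j>E_j$ for some $j\geq a-1$. As $\tilde E\succeq E$, it follows that
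\begin{equation*}
c:=\tilde E_{a-1}/E_{a-1}>1.
\end{equation*}
Put $\Delta:=\tilde E-cE$, so that $\Delta_{a-1}=0$. The relation $\tilde E\succeq E$ gives $\Delta_j\leq0$ for $j\geq a$. Applied with constants increasing to $c$, it also gives $\Delta_0\geq0$. Thus, for $j\geq a$,
\begin{align*}
\tilde E^s_j-cE_j(z_s)&\geq\min\{q_{s+1}\Delta_0,\ q_{s+1}\Delta_j+p_{s+1}\Delta_{j-1}\}\\
&=q_{s+1}\Delta_j+p_{s+1}\Delta_{j-1}.
\end{align*}
The sequence $C$ is nondecreasing and vanishes below $a$, and $p_{s+1}\leq p_s$. Using \eqref{eq:equal} and then \eqref{eq:C}, we get
\begin{align*}
\langle C,\tilde E^s\rangle-c\lambda&\geq\sum_{j\geq a}(q_{s+1}C_j+p_{s+1}C_{j+1})\Delta_j\\
&\geq\sum_{j\geq a}(q_sC_j+p_sC_{j+1})\Delta_j=\langle B,\Delta\rangle=\langle B,\tilde E\rangle-c\lambda.
\end{align*}
So $\langle C,\tilde E^s\rangle>\lambda$, and \eqref{eq:induction} is proved.

Finally take $s=s_0$. Since $J_{s_0-1}\equiv k$, \eqref{eq:induction} says that $\sum_{j\geq k}\tilde E^{s_0}_j>\lambda$. Letting $\varepsilon\to0$ and using \eqref{eq:loss}, we find that the right side of \eqref{eq:goal} is at most $1-\lambda=v$. This contradicts \eqref{eq:contra}.
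\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the assumptions of this section, $\Phi_n(Z_n(y))=c_{n,k}$ for all $y$. By Lemma \ref{lem:reduction} and backward induction, $\Phi_t(Z_t(y))\geq c_{n,k}$ for all $t$ and $y$. As $\Phi_1=G_k$, the inequality follows from \eqref{eq:V}.

For arbitrary distributions we first remove the atoms, as in \cite{Islas}. Let $w$ be a summable function that is positive on the countable set of atoms of the $X_i$ and zero elsewhere. Let $\xi_1,\dots,\xi_n$ be uniform on $(0,1)$ and independent of each other and of the observations. The variables
\begin{equation*}
X_i':=X_i+\sum_{x<X_i}w(x)+w(X_i)\xi_i
\end{equation*}
are independent with continuous distributions, and $X_i<X_j$ implies $X_i'<X_j'$. A strategy for the $X_i'$ becomes a strategy for the $X_i$ once the $\xi_i$ are fixed, and it wins for the $X_i$ whenever it wins for the $X_i'$. Averaging over the $\xi_i$ gives $V_{n,k}(X_1,\dots,X_n)\geq V_{n,k}(X_1',\dots,X_n')$.

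After a common strictly increasing transformation, the $X_i'$ take values in $(0,1)$. Mixing each distribution with the uniform one, with weight $\varepsilon$, makes the distribution functions strictly increasing and changes the win probability of any strategy by at most $n\varepsilon$. Letting $\varepsilon\to0$ proves the inequality in general.

For sharpness, let $Y_1,\dots,Y_n$ be a V-sequence attaining the minimum in \eqref{eq:c}, and put $X_i:=Y_i+\xi_i$. These variables have continuous distributions, and their maximum occurs at the same index as that of the $Y_i$. Observing $X_i$ amounts to observing $Y_i$ and the independent variable $\xi_i$. Fixing the $\xi_i$ as above shows that $V_{n,k}(X_1,\dots,X_n)=V_{n,k}(Y_1,\dots,Y_n)=c_{n,k}$.
\end{proof}

\end{document}
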